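\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Claim}{Claim}
\newtheorem{Question}{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ot}{\operatorname{ot}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\title{Identity crisis on tightly $C^{(n)}$-compact cardinals for every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Question 4.7 of Bagaria and Goldberg \cite{BG} asks whether every tightly $C^{(n)}$-compact cardinal is $\Sigma_{n+1}$-correct.
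Consistent counterexamples are due to Usuba for $n=1$ and to Zhang for $n=2$.
We show that the answer is negative for every $n$.
For $n\ge2$, starting from a $C^{(n-1)}$-extendible cardinal, we obtain a model in which a tightly $C^{(n)}$-compact cardinal is the only $\Sigma_n$-correct measurable cardinal.
\end{abstract}

\section{Introduction}

The axioms of $\mathsf{ZFC}$ leave the position of the least strongly compact cardinal wide open.
Magidor \cite{Mag} built one model where it is the least measurable cardinal and another where it is the least supercompact cardinal, and he called this an identity crisis.
Goldberg \cite{GolUA} proved that only the second alternative is compatible with the Ultrapower Axiom ($\mathsf{UA}$).

Bagaria and Goldberg \cite{BG} found an analogue of strong compactness at each level of the hierarchy of $C^{(n)}$-extendible cardinals \cite{Bag}.
Let $C^{(n)}$ be the class of $\Sigma_n$-correct ordinals, that is, those $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$.
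For an elementary embedding $j:V\to M$, put
\[
t_j(\lambda)=\min\{|B|^M: B\in M\text{ and } j''\lambda\subseteq B\}.
\]
A cardinal $\kappa$ is \emph{tightly $C^{(n)}$-compact} if for each $\lambda\in C^{(n)}$ some $j:V\to M$ with critical point $\kappa$ satisfies $t_j(\lambda)\in (C^{(n)})^M\cap j(\kappa)$.

\begin{Theorem}[Bagaria, Goldberg \cite{BG}]\label{thm:UA}
Assume $\mathsf{UA}$ and let $n\ge2$. A cardinal is tightly $C^{(n)}$-compact iff it is $C^{(n-1)}$-extendible or a measurable limit of $C^{(n-1)}$-extendible cardinals.
\end{Theorem}

In $\mathsf{ZFC}$, a tightly $C^{(n)}$-compact cardinal $\kappa$ is measurable. It is also $\Sigma_n$-correct, since an embedding as above with $\lambda\ge\kappa$ shows that $C^{(n)}$ is unbounded in $\kappa$.
Under $\mathsf{UA}$, Theorem \ref{thm:UA} gives one more level of correctness.

\begin{Question}[Bagaria, Goldberg \cite{BG}]\label{q:BG}
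Let $n\ge1$. Must a tightly $C^{(n)}$-compact cardinal belong to $C^{(n+1)}$?
\end{Question}

Two cases have been settled.

\begin{Theorem}[Usuba; see \cite{Zha}]\label{thm:Usuba}
Relative to a supercompact cardinal, a tightly $C^{(1)}$-compact cardinal can be the only measurable cardinal, and hence can fail to be $\Sigma_2$-correct.
\end{Theorem}

\begin{Theorem}[Zhang \cite{Zha}]
Relative to an extendible cardinal with a supercompact cardinal above it, the least tightly $C^{(2)}$-compact cardinal can fail to be $\Sigma_3$-correct.
\end{Theorem}

Zhang's proof first makes $\Sigma_2$-correctness indestructible.
This cannot be done for $\Sigma_3$-correctness \cite{BHTU}, and the case $n\ge3$ is left open in \cite{Zha}.
Our main result covers all the remaining levels.

\begin{Theorem}\label{thm:main}
Let $n\ge2$. If $\mathsf{ZFC}$ is consistent with a $C^{(n-1)}$-extendible cardinal, then it is consistent with a tightly $C^{(n)}$-compact cardinal which is the only $\Sigma_n$-correct measurable cardinal.
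\end{Theorem}

The existence of a $\Sigma_n$-correct measurable cardinal is a $\Sigma_{n+1}$ statement. In this model it is true, and it fails in $V_\kappa$, where $\kappa$ is the cardinal in question.
Together with Theorem \ref{thm:Usuba}, this gives:

\begin{Corollary}
For every $n\ge1$ it is consistent, relative to large cardinals, that the least tightly $C^{(n)}$-compact cardinal is not $\Sigma_{n+1}$-correct. Thus Question \ref{q:BG} has a negative answer for every $n$.
\end{Corollary}

By the lower bound noted above, the cardinal in Theorem \ref{thm:main} is as small as a tightly $C^{(n)}$-compact cardinal can be.
For $n=2$ the hypothesis is a single extendible cardinal.

The proof does not use indestructibility.
We use a non-linear class forcing that is sufficiently generic to leave $C^{(n)}$ unchanged.
Besides the final model $W$, it produces $\kappa$ many larger models in which $\kappa$ is not Mahlo.
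Each of these contains normal fine ultrafilters on the subsets of $\mathcal P_\kappa(\lambda)$ that lie in $W$.
The model $W$ sees the larger models only modulo bounded sets of indices, and this is enough for it to contain an average of the ultrafilters.

Several ingredients are classical.
Averaging supercompactness measures goes back to Menas \cite{Men}.
The use of a measure of Mitchell order $0$ is Magidor's trick, as in \cite{AC} and \cite{Zha}, and Zhang also destroys Mahloness by shooting clubs.
We use term forcing and master conditions (see \cite{Cum}), Laver's anticipation argument \cite{Lav78}, and a version of $m$-genericity from computability theory.
Iterations in which a coordinate sees only part of its past are familiar from Shelah's templates \cite{She}. Here each coordinate sees a germ of its past with respect to a filter.

Section 2 defines the forcing.
Section 3 shows how to make it preserve $C^{(n)}$.
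Theorem \ref{thm:main} is proved in Section 4, and Section 5 comments on its hypothesis.

\medskip
\noindent\textbf{Notation.}
A set of ordinals is \emph{Easton} if it is bounded below every inaccessible cardinal of the ground model.
The length of a sequence $\tau$ is $\lh(\tau)$.
We identify a generic filter with the ultrafilter that it generates on the regular open algebra.
We freely use that $C^{(m)}$ is a $\Pi_m$ club class whose successor points have cofinality $\omega$, and that $C^{(1)}$ is the class of $\beth$-fixed points.

\section{The forcing}

In this section we fix the ground model and attach a forcing to a combinatorial object called a pattern.
We need the following published results.

\begin{Theorem}[Bagaria \cite{Bag}; Bagaria, Goldberg \cite{BG}]\label{thm:BG}
Let $\kappa$ be $C^{(n-1)}$-extendible, $n\ge2$. Then $\kappa\in C^{(n+1)}$, and there is a proper class of measurable cardinals. For each $\theta\in C^{(n)}$ above $\kappa$, some normal fine measure on $\mathcal P_\kappa(\theta)$ contains $\{\sigma:\ot(\sigma)\in C^{(n)}\}$.
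\end{Theorem}

\begin{Theorem}[Tsaprounis \cite{Tsa}]
The standard class iteration for $\mathrm{GCH}$ preserves $C^{(m)}$-extendible cardinals, for every $m\ge1$.
\end{Theorem}

\begin{Theorem}[Hamkins \cite{Ham}, Laver \cite{Lav07}; see also {\cite[Theorem 2.13]{GolComb}}]\label{thm:Ham}
Adding a Cohen real and then forcing with a strategically $\sigma$-closed poset gives an extension with the $\omega_1$-approximation and $\omega_1$-cover properties.
If models $\bar V\subseteq W$ of $\mathsf{ZFC}$ have these properties and the same $\omega_2$, then every measurable cardinal of $W$ is measurable in $\bar V$, and $\bar V$ is $\Delta_2$-definable in $W$ from $H(\omega_2)^{\bar V}$.
\end{Theorem}

Fix $n\ge2$.
Adding a Cohen real does not affect $\mathrm{GCH}$, the classes $C^{(m)}$, measurability or $C^{(n-1)}$-extendibility.
So we may assume that $V=\bar V[c]$ for a Cohen real $c$, that $\mathrm{GCH}$ holds, and that $\kappa$ is $C^{(n-1)}$-extendible.
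We also add a global choice function, without adding sets.
The L\'evy hierarchy always refers to the language $\{\in\}$.

\begin{Definition}
An \emph{event} is a pair $(\alpha,\nu)$ with $\alpha$ measurable and $\nu<\alpha$. Its \emph{stage} is $\alpha$.
We define patterns and their worlds by recursion on the length $\theta\le\mathsf{Ord}$.

A \emph{pattern} $X$ of length $\theta$ specifies, for each measurable $\alpha<\theta$, a world $p_\alpha$ of $X\res\alpha$ and a \emph{default value} $d_\alpha\in\alpha\cup\{\bot\}$.
A \emph{world} of $X$ is a collection $w$ of events of stage less than $\theta$ such that:
\begin{enumerate}
\item $w$ is a function (we write $w(\alpha)=\bot$ for $\alpha\notin\dom w$);
\item $p_\alpha\subseteq w$ for all $\alpha\in\dom w$;
\item only finitely many stages are exceptional in $w$, where $\alpha$ is \emph{exceptional} if $p_\alpha\subseteq w$ and $w(\alpha)\neq d_\alpha$.
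\end{enumerate}
The unique world with no exceptional stage is the \emph{default world}.
An event $(\alpha,\nu)$ is \emph{ordinary} if $\nu=d_\alpha$, and \emph{extra} otherwise.
\end{Definition}

If $w$ is a world of $X$, then $w\res\eta$ is a world of $X\res\eta$. Every pattern can be extended to any greater length.

\begin{Definition}
A \emph{bound} is a function $r\in V$ on the measurable cardinals below $\theta$ such that $r(\gamma)<\gamma$ and $\{\gamma:r(\gamma)\ne0\}$ is Easton.
An event $(\gamma,\mu)$ is \emph{$r$-allowed} in a world $w$ if either
\begin{itemize}
\item it is ordinary and $\gamma$ is not exceptional in $w$, or
\item it is extra, and it belongs to $w$ or satisfies $\mu\ge r(\gamma)$.
\end{itemize}
Let $O_r(w)$ consist of the events $x=(\alpha,\nu)$ such that every member of $p_\alpha\cup\{x\}$ is $r$-allowed in $w$.
A \emph{neighborhood} of $w$ is a collection of events that includes some $O_r(w)$.
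A collection $E$ is \emph{open} if it includes a neighborhood of $p_\alpha$ whenever $(\alpha,\nu)\in E$.
\end{Definition}

The neighborhoods of $w$ form a filter, and each of them includes $w$.
Their restrictions to the stages below $\eta$ are exactly the neighborhoods of $w\res\eta$.

\begin{Lemma}\label{lem:top}
\begin{enumerate}
\item If $r(\gamma)>\mu$ for each of the finitely many extra events $(\gamma,\mu)\in w$, then $O_r(w)$ is open.
\item Changing one default value gives a pattern with the same worlds and the same neighborhoods.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $(\alpha,\nu)\in O_r(w)$. We show that $O_{r\res\alpha}(p_\alpha)\subseteq O_r(w)$.
Let $x'\in O_{r\res\alpha}(p_\alpha)$ have stage $\alpha'$, and let $(\gamma,\mu)\in p_{\alpha'}\cup\{x'\}$.
If $(\gamma,\mu)$ belongs to $p_\alpha$, or is extra with $\mu\ge r(\gamma)$, then it is $r$-allowed in $w$.
Otherwise it is ordinary and $p_\gamma\not\subseteq p_\alpha$.
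Take $(\beta,\xi)\in p_\gamma\setminus p_\alpha$ with $\beta$ least, so that $p_\beta\subseteq p_\alpha$.
This event lies in $p_{\alpha'}$, so it is $r$-allowed in $p_\alpha$. Hence it is extra and $\xi\ge r(\beta)$.
By the choice of $r$ it is not in $w$.
So $p_\gamma\not\subseteq w$, and $\gamma$ is not exceptional in $w$.

(2) The worlds are clearly the same. Suppose that $d_\gamma$ is changed, and fix a world $w$.
If $p_\gamma\subseteq w$, let $r(\gamma)$ exceed the old and new default values.
In both patterns, $(\gamma,\mu)$ is then $r$-allowed iff it lies in $w$ or $\mu\ge r(\gamma)$.
If $p_\gamma\not\subseteq w$, take $(\beta,\xi)\in p_\gamma\setminus w$ with $\beta$ least, and let $r(\beta)>\xi$.
Then $(\beta,\xi)$ is not $r$-allowed, so $O_r(w)$ omits every $x=(\alpha,\nu)$ for which $p_\alpha\cup\{x\}$ has a member of stage $\gamma$.
In either case the two patterns have the same $O_r(w)$ for all sufficiently large $r$.
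\end{proof}

\begin{Definition}
Fix a pattern $X$. By recursion on $\theta$ we define a poset $\T_\theta$ and, for each world $w$ of $X\res\theta$, a complete subalgebra $\B_w$ of its regular open algebra.

For measurable $\alpha<\theta$, an \emph{$\alpha$-term} is a sequence $\tau$ of elements of $\B_{p_\alpha}$ with $\lh(\tau)<\alpha$ such that $\T_\alpha$ forces that its \emph{value}
\[
\tau^T=\{\xi<\lh(\tau):\tau(\xi)\in T\}
\]
is Easton. Here $T$ denotes the generic filter.
A condition $t\in\T_\theta$ assigns an $\alpha$-term $t(x)$ to each event $x$ of stage $\alpha<\theta$.
We require that its \emph{support}, the set of stages at which some $t(x)$ is nonempty, is Easton.
The order is coordinatewise end-extension.

Let $T\subseteq\T_\theta$ be generic, and put $g_x=\bigcup_{t\in T}t(x)^T$.
An arbitrary condition $t$ is \emph{correct at $x$} if $t(x)^T=g_x\cap\lh(t(x))$.
It is \emph{$w$-correct} if it is correct at all events in some neighborhood of $w$.

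Terms can be truncated, and they can be padded with zeros. So $T$ contains a condition $t_0$ with the same lengths as $t$.
Replacing the initial segments $t_0(x)$ by $t(x)$ is an isomorphism from the cone below $t_0$ to the cone below $t$.
It carries $T$ to a generic filter $T[t]$ containing $t$.
Let $\B_w$ consist of those $b$ for which it is forced that
\[
b\in T\iff b\in T[t]\qquad\text{for all $w$-correct }t.
\]
\end{Definition}

Since each $T[t]$ is generic, $\B_w$ is indeed a complete subalgebra. Also $\B_{w\res\eta}\subseteq\B_w$ for $\eta\le\theta$.
Call a name \emph{$w$-invariant} if it is forced to have the same value under $T$ and $T[t]$ for all $w$-correct $t$.
Every $\B_w$-name is $w$-invariant. Conversely, a $w$-invariant name for a subset of a ground model set has its value in $V[T\cap\B_w]$.

By Lemma \ref{lem:top}(2), changing one default value changes neither $\T_\theta$ nor the algebras $\B_w$.

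\begin{Lemma}\label{lem:inv}
The set of $w$-correct conditions, and the set $g_x$ for each $x\in w$, have $w$-invariant names.
\end{Lemma}

\begin{proof}
Let $t$ be $w$-correct. By Lemma \ref{lem:top}(1), it is correct on an open neighborhood $E$ of $w$.
If $x\in E$ has stage $\alpha$, then $t\res\alpha$ is $p_\alpha$-correct, so all $\alpha$-terms have the same values under $T$ and $T[t]$.
As $t$ is correct at $x$, the set $g_x$ is also unchanged.
So at events of $E$ the same conditions are correct under $T$ and under $T[t]$. Both assertions follow.
\end{proof}

\begin{Lemma}\label{lem:size}
Let $\chi$ be an infinite cardinal.
\begin{enumerate}
\item $|\T_{\chi+1}|\le2^\chi$. If $\chi$ is measurable, then $\T_\chi$ is $\chi$-c.c.\ and has size at most $\chi$.
\item The conditions with support above $\chi$ have a dense subset closed under descending sequences of length at most $\chi$.
\end{enumerate}
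\end{Lemma}

\begin{proof}
Part (1) is the usual induction for Easton products.
For (2), take the conditions whose nonempty terms all have length greater than $\chi$.
The union of a chain of at most $\chi$ such terms either is one of them or has singular length, so it is a term.
\end{proof}

\begin{Lemma}\label{lem:hom}
Let $\chi<\theta$ and let $w$ be a world of $X\res\theta$.
If $s\in\T_\theta$ forces a statement about $V[T\cap\B_w]$ whose parameters have $\B_{w\res\chi}$-names, then $s\res\chi$ forces it.
\end{Lemma}

\begin{proof}
Let $s,t$ have the same lengths and agree below $\chi$.
It suffices to find an automorphism $\pi$ of $\T_\theta$ which fixes $\T_\chi$ pointwise, sends $s$ to $t$, and maps $\B_w$ onto itself.

We define $\pi$ by recursion on stages, and show at the same time that it preserves the algebra of every world.
For $x$ of stage $\alpha$, put
\[
\pi(u)(x)(\xi)=\pi(u(x)(\xi))\mathbin{\triangle}c_x(\xi),
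\]
where $c_x(\xi)=\pi(s(x)(\xi))\mathbin{\triangle}t(x)(\xi)$ for $\xi<\lh(s(x))$, and $c_x(\xi)=0$ otherwise.
On the right, $\pi$ acts on $\B_{p_\alpha}$ by the induction hypothesis.
Easton sets are closed under symmetric difference, so this is a length-preserving automorphism of the tree of $\alpha$-terms.

Let $T'=\pi''T$. Passing from $(T,u)$ to $(T',\pi(u))$ changes both $g_x$ and the value of $u(x)$ by the same set $c_x^{T'}$, below $\lh(u(x))$.
So $u$ is correct at $x$ for $T$ iff $\pi(u)$ is correct at $x$ for $T'$.
Moreover $\pi''(T[u])=T'[\pi(u)]$, because $\pi$ acts separately on each position.
Hence $\pi$ maps the algebra of each world onto itself.
\end{proof}

Now let $X$ have length $\mathsf{Ord}$ and default world $w$.
Let $T$ be generic for the Easton product $\bigcup_\theta\T_\theta$, which preserves $\mathsf{ZFC}$ by Lemma \ref{lem:size} and Easton's argument.
Define
\[
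W^\theta=V[T\cap\B_{w\res\theta}],\qquad W=\bigcup_\theta W^\theta .
\]
We write $W_\theta$ for the rank initial segments of $W$.

\begin{Lemma}\label{lem:W}
\begin{enumerate}
\item Let $\chi$ be an infinite cardinal. Every sequence of ordinals in $W$ whose length is below the least measurable cardinal of $V$ above $\chi$ belongs to $W^{\chi+1}$.
\item $W\models\mathsf{ZFC}$. Every $\theta\in C^{(1)}$ is a $\beth$-fixed point in $W$, and every element of $W_\theta$ has a $\B_{w\res\chi}$-name in $V_\theta$ for some $\chi<\theta$.
\item Every measurable cardinal of $W$ is measurable in $V$ and lies outside $\dom w$.
\item $(C^{(n)})^W\subseteq C^{(n)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\theta>\chi$ and $b\in\B_{w\res\theta}$.
Then $b\in T$ iff $s\cup u\le b$ for some $w\res(\chi+1)$-correct $s\in\T_{\chi+1}$ and some $u\in T\res(\chi,\theta)$.
For the direction from right to left, note that $b\in T[s]$.
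By Lemma \ref{lem:inv}, it follows that $W^\theta\subseteq W^{\chi+1}[T\res(\chi,\theta)]$.
Now apply Lemma \ref{lem:size} and Easton's lemma.

(2) Easton's lemma also shows that $\mathcal P(\chi)^{V[T]}$ has size at most $(2^{2^\chi})^V$.
So $\theta$ remains a $\beth$-fixed point in $V[T]$.
By (1), for each $\eta<\theta$ there is $\chi<\theta$ such that all the models $W^{\zeta}$, $\zeta>\chi$, have the same $V_\eta$.
Thus $W$ is an increasing union of inner models of $\mathsf{ZFC}$ whose rank initial segments stabilize. The assertions follow.

(3) The pair $\bar V\subseteq V[T]$ has the $\omega_1$-approximation and cover properties, and hence so does $\bar V\subseteq W$. Theorem \ref{thm:Ham} gives the first part.
If $x=(\alpha,\nu)\in w$, then $g_x\in W$ is unbounded in $\alpha$ and bounded below every smaller inaccessible cardinal.
So $\alpha$ is not Mahlo in $W$.

(4) By Theorem \ref{thm:Ham}, the relativization of a $\Sigma_n$ formula to $\bar V$ is $\Sigma_n$ in $W$, in a parameter of small rank. Here we use $n\ge2$.
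By the Tarski--Vaught test, a $\Sigma_n$-correct cardinal of $W$ is $\Sigma_n$-correct in $\bar V$, and hence in $V$.
\end{proof}

\section{Preserving $\Sigma_n$-correctness}

In this section we find patterns for which the inclusion in Lemma \ref{lem:W}(4) is an equality.
The letter $s$ now ranges over patterns of ordinal length $|s|$, and $s\subseteq s'$ means that $s$ is an initial segment of $s'$.

\begin{Definition}
A \emph{task} is a pair $(\psi,a)$ with $\psi$ a formula.
A pattern $s$ \emph{fulfils} it if $a\in V_{|s|}$ and $V_\zeta\models\psi(s,a)$, where $\zeta$ is the least element of $C^{(1)}$ above $|s|$.

Let $\cS_1$ be the class of patterns with length in $C^{(1)}$.
Let $s\in\cS_{m+1}$ iff $s\in\cS_m$ and every task in $V_{|s|}$ that is fulfilled by some $s'\supseteq s$ in $\cS_m$ is fulfilled by some $s''\subsetneq s$ in $\cS_m$.
\end{Definition}

\begin{Lemma}\label{lem:S}
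Let $m\ge1$.
\begin{enumerate}
\item $\cS_m$ is $\Delta_{m+1}$, and it is $\Pi_m$ if $m\ge2$.
\item $\cS_m$ is closed under unions of chains of set length.
\item $\cS_m$ is closed under changing one default value.
\item If $\lambda\in C^{(m)}$ has cofinality $\omega$, every pattern of length less than $\lambda$ has an extension of length $\lambda$ in $\cS_m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All parts are clear for $m=1$. Assume them for $m$.

(1) Fulfilling a task is a $\Delta_2$ property. So $\cS_{m+1}$ is defined by universal quantification over a $\Delta_{m+1}$ relation.

(2) Let $s$ be the union of a chain in $\cS_{m+1}$. Then $s\in\cS_m$.
A task in $V_{|s|}$ lies in $V_{|s_0|}$ for some member $s_0$ of the chain, and every extension of $s$ extends $s_0$.

(3) Write $s^v$ for the result of changing $d_\gamma$ to $v$.
Given a task $(\psi,a)$, the assertion that $s^v$ fulfils it is expressed by a task for $s$ with parameter $(a,\gamma,v)$.
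This translation and the induction hypothesis transfer the defining property of $\cS_{m+1}$ from $s$ to $s^v$.

(4) Let $\lambda\in C^{(m+1)}$ have cofinality $\omega$.
By the induction hypothesis and correctness, every pattern in $V_\lambda$ has extensions in $\cS_m\cap V_\lambda$ of lengths cofinal in $\lambda$.

Fix an infinite $\eta<\lambda$ and $s_0\in\cS_m\cap V_\lambda$.
For $s\subseteq s'$ in $\cS_m$, say that $s'$ \emph{improves} $s$ if some task in $V_\eta$ is fulfilled by an initial segment of $s'$ in $\cS_m$, but by no initial segment of $s$ in $\cS_m$.
This is a $\Delta_{m+1}$ relation.
We claim that some $s\supseteq s_0$ in $\cS_m\cap V_\lambda$ has no improvement.

Suppose otherwise. Let $h(\alpha)$ be the least $\beta>\alpha$ such that every $s\supseteq s_0$ in $\cS_m$ of length at most $\alpha$ has an improvement of length at most $\beta$.
This is a $\Sigma_{m+1}$ partial function, defined on all of $\lambda$, so it maps $\lambda$ into $\lambda$.
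Put $\alpha_0=|s_0|$ and $\alpha_{\xi+1}=h(\alpha_\xi)$, and take suprema at limits.
Then $\alpha_\xi<\lambda$ for all $\xi<\lambda$.
Indeed, at a limit $\xi$ the existence of $\langle\alpha_\zeta:\zeta<\xi\rangle$ is a true $\Sigma_{m+1}$ statement with parameters in $V_\lambda$, so this unique sequence lies in $V_\lambda$.
Using (2), we can now build a chain $\langle s_\xi:\xi<|V_\eta|^+\rangle$ in $\cS_m$ with $|s_\xi|\le\alpha_\xi$, in which each $s_{\xi+1}$ improves $s_\xi$.
There are too few tasks in $V_\eta$ for this, which proves the claim.

Apply the claim successively to a cofinal $\omega$-sequence of ordinals $\eta<\lambda$, making the lengths cofinal in $\lambda$.
The union of the resulting chain belongs to $\cS_{m+1}$.
\end{proof}

\begin{Theorem}\label{thm:correct}
Suppose that $X$ has length $\mathsf{Ord}$ and $X\res\lambda\in\cS_n$ for all $\lambda\in C^{(n)}$. Then $(C^{(n)})^W=C^{(n)}$.
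\end{Theorem}

\begin{proof}
By Lemma \ref{lem:W}(4), it is enough to show by induction on $m\le n$ that $X\res\theta\in\cS_m$ implies $W_\theta\prec_{\Sigma_m}W$.
For $m=1$ this follows from Lemma \ref{lem:W}(2).

Let $m<n$ and $X\res\theta\in\cS_{m+1}$. Suppose that $a\in W_\theta$ and $W\models\exists y\,\varphi(y,a)$, where $\varphi$ is $\Pi_m$.
Fix $\chi<\theta$ and a $\B_{w\res\chi}$-name $\dot a\in V_\theta$ for $a$.
Choose $\theta'>\theta$ above the rank of a witness, with $X\res\theta'\in\cS_m$.
Then $W_{\theta'}\models\exists y\,\varphi(y,a)$, and $W_{\theta'}$ is the corresponding rank initial segment of $W^{\theta'}$.
By Lemma \ref{lem:hom}, some $t\in T\res\chi$ forces over $\T_{\theta'}$ that $\dot a\in W_{\theta'}$ and $W_{\theta'}\models\exists y\,\varphi(y,\dot a)$.

This says that $X\res\theta'$ fulfils a task with parameter $(\chi,t,\dot a)\in V_\theta$.
So the same task is fulfilled by some $X\res\theta''\in\cS_m$ with $\chi<\theta''<\theta$.
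As $t\in T$, we get $W_{\theta''}\models\exists y\,\varphi(y,a)$.
Since $W_{\theta''}\prec_{\Sigma_m}W$, there is a true witness in $W_\theta$.
\end{proof}

\section{Proof for $n\ge2$}

In this section we choose the pattern and prove the main theorem.
Write $C=C^{(n)}$.

\begin{Definition}
A pattern $s$ with $|s|\in C$ is \emph{good} if $s\res\lambda\in\cS_n$ for all $\lambda\le|s|$ in $C$, and every measurable cardinal in $C\cap|s|$ lies in the domain of the default world of $s$.

Let $\alpha<\lambda$ be in $C$. A normal fine measure $\mu$ on $\mathcal P_\alpha(\lambda)$ \emph{anticipates} a pattern $Z$ of length $\lambda$ if $j_\mu(Z\res\alpha)\res\lambda=Z$ and $\lambda\in j_\mu(C\cap\alpha)$.
\end{Definition}

Good patterns exist and are closed under unions of chains.
A good pattern of length $\alpha$ has a good extension whose length is the next point of $C$.
To see this, if $\alpha$ is measurable, let $p_\alpha$ be the default world and let $d_\alpha=0$. Then apply Lemma \ref{lem:S}(4).

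\begin{Lemma}\label{lem:Laver}
There is a good pattern $Y$ of length $\kappa$ such that every good $Z\supsetneq Y$ is anticipated by a normal fine measure on $\mathcal P_\kappa(|Z|)$.
\end{Lemma}

\begin{proof}
Build a continuous, strictly increasing chain $\langle Y_\xi:\xi<\kappa\rangle$ of good patterns in $V_\kappa$, and let $Y$ be its union.
Suppose that $Y_\xi$ has length $\alpha$.
If some good $Z\supsetneq Y_\xi$ in $V_\kappa$ is not anticipated by any normal fine measure on $\mathcal P_\alpha(|Z|)$, let $Y_{\xi+1}$ be such a $Z$ of least length.
Otherwise let it be any good proper extension in $V_\kappa$.

Suppose that $Z$ is a counterexample for $Y$, and pick $\theta>|Z|$ in $C$.
By Theorem \ref{thm:BG} there is a $\theta$-supercompactness embedding $j:V\to M$ with critical point $\kappa$ and $\theta\in C^M$.
Then $V$ and $M$ agree on $V_\theta$, on $C\cap\theta$ and on $\cS_n\cap V_\theta$.
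So they agree on goodness and anticipation for patterns in $V_\theta$.

The $\kappa$-th member of the $j$-image of our chain is $Y$.
The next member is therefore a true counterexample $Z'$, of some length $\lambda\le|Z|$, and $j(Y)\res\lambda=Z'$.
Derive a measure $\mu$ on $\mathcal P_\kappa(\lambda)$ from $j$.
The factor map $M_\mu\to M$ fixes $\lambda$ and all elements of $V_\lambda$.
Hence $\mu$ anticipates $Z'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $Y$ to a pattern $X$ of length $\mathsf{Ord}$ as follows.
Let $p_\kappa$ be the default world of $Y$, and let $d_\kappa=\bot$.
At each measurable $\alpha\in C$ above $\kappa$, let $p_\alpha$ be the default world of $X\res\alpha$, and let $d_\alpha=0$.
Between consecutive points of $C$, use Lemma \ref{lem:S}(4) and global choice, so that $X\res\lambda\in\cS_n$ for all $\lambda\in C$.

Let $w$, $T$ and $W$ be as in Section 2.
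By Theorem \ref{thm:correct}, $C^W=C$.
Every measurable cardinal in $C$ other than $\kappa$ lies in $\dom w$.
So by Lemma \ref{lem:W}(3), no cardinal other than $\kappa$ is measurable and $\Sigma_n$-correct in $W$.
It remains to prove that $\kappa$ is tightly $C^{(n)}$-compact in $W$.

For $\nu<\kappa$, let $X^\nu$ result from $X$ by changing $d_\kappa$ to $\nu$, and let $w_\nu$ be its default world.
By induction on stages, $w\cup\{(\kappa,\nu)\}\subseteq w_\nu$.
With Lemma \ref{lem:S}(3), this shows that $X^\nu\res\theta$ is good for all $\theta\in C$.

As a world of $X$, $w_\nu$ has $\kappa$ as its only exceptional stage and $(\kappa,\nu)$ as its only extra event.
There are no ordinary events of stage $\kappa$. The definition of $O_r$ therefore gives:
\begin{enumerate}
\item[(a)] $O_r(w)=O_r(w_\nu)$ whenever $r(\kappa)\le\nu$. So a $w$-correct condition is $w_\nu$-correct for all sufficiently large $\nu<\kappa$.
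\item[(b)] A condition that is correct everywhere, except possibly at the events $(\kappa,\mu)$ with $\mu<\nu$, is $w_\nu$-correct.
\end{enumerate}

Fix $\lambda\in C$ above $\kappa$ of cofinality $\omega$. Put $\T=\T_\lambda$ and $I=\mathcal P_\kappa(\lambda)^V$.
From now on $X$, $w$, $w_\nu$ and $T$ denote their restrictions to $\lambda$.
Pick $\theta>\lambda$ in $C$.
For each $\nu<\kappa$, Lemma \ref{lem:Laver} gives a $\theta$-supercompactness embedding $j_\nu:V\to M_\nu$ such that
\[
j_\nu(X)\res\lambda=X^\nu\res\lambda\qquad\text{and}\qquad C\cap\theta\subseteq j_\nu(C\cap\kappa).
\]

For the first three claims fix $\nu$, and write $j=j_\nu$ and $M=M_\nu$.
We have $j(\T)=\T\times\T'$, where $\T'$ consists of the conditions with support above $\lambda$. Also $j(w)\res\lambda=w_\nu$.
Denote the worlds specified by $j(X)$ by $p^*_\alpha$.

Define $r^*(\gamma)=0$ for $\gamma<j(\kappa)$, and
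\[
r^*(\gamma)=\sup\{j(r)(\gamma):r\text{ is a bound for }X\}\qquad\text{for }\gamma\ge j(\kappa).
\]
There are only $2^\lambda<j(\kappa)$ bounds for $X$, so $r^*$ is a bound for $j(X)$ in $M$.
Each $j(r)$ vanishes on $[\kappa,j(\kappa))$, so $r^*\ge j(r)$ at all stages $\gamma\ge\kappa$.
Let $E=O_{r^*}(j(w))$. It is open by Lemma \ref{lem:top}(1), since $j(w)$ is a default world.

\begin{Claim}\label{cl:coh}
Let $x\in E$ have stage $\alpha\ge j(\kappa)$, and let $z=p^*_\alpha\res\lambda$. Then $x\in j(O_r(z))$ for every bound $r$ for $X$.
\end{Claim}

\begin{claimproof}
By Lemma \ref{lem:top}(2), $z$ is a world of $X$.
Let $(\gamma,\mu)\in p^*_\alpha\cup\{x\}$. We must show that this event is $j(r)$-allowed in $j(z)$.
If $\gamma<\kappa$, it belongs to $z$ and hence to $j(z)$.
If $\gamma\ge\kappa$ and it is extra, then $\mu\ge r^*(\gamma)\ge j(r)(\gamma)$, because $x\in E$.

Now let it be ordinary with $\gamma\ge\kappa$, and suppose that $\gamma$ is exceptional in $j(z)$.
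As $z$ has only finitely many exceptional stages, $\gamma=j(\beta)$ for some $\beta\ge\kappa$ exceptional in $z$.
Since $\mu=j(d_\beta)$, we have $d_\beta\neq\bot$, and so $\beta>\kappa$.
Put $u=p_\beta$. Then $j(u)=p^*_\gamma\subseteq p^*_\alpha$.

Every event $(\delta,\xi)\in u$ with $\delta\ge\kappa$ is ordinary.
Otherwise $(j(\delta),j(\xi))$ would be an extra event in $p^*_\alpha$ with $j(\xi)<r^*(j(\delta))$, contrary to $x\in E$.
In particular $\kappa\notin\dom u$.

The world $j(u)$ agrees with $u$ below $\kappa$, and it has no exceptional stage in $[\kappa,j(\kappa))$.
The patterns $j(X)$ and $X$ agree at the stages in $(\kappa,\lambda)$.
By induction on stages, it follows that
\[
u\cup\{(\beta,d_\beta)\}\subseteq j(u)\subseteq p^*_\alpha .
\]
So $z(\beta)=d_\beta$, although $\beta$ is exceptional in $z$. This is a contradiction.
\end{claimproof}

\begin{Claim}\label{cl:lift}
There is $q\in\T'$ with the following property. If $T'\ni q$ is $\T'$-generic over $V[T]$ and $T^*=T\times T'$, then $j$ lifts to
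$j^*:W^\lambda\to M[T^*\cap j(\B_w)]$.
\end{Claim}

\begin{claimproof}
For $x\in E$ of stage $\alpha\ge j(\kappa)$, put
\[
\eta_x=\sup\{\lh(j(s)(x)):s\in\T\}<\alpha .
\]
If $\eta_x\ne0$, then $\eta_x$ is a limit ordinal, by padding, and it is singular in $M$.
Indeed, if $\alpha>j(\kappa)$, padding gives $\eta_x\ge j(\kappa)$, while the cofinality of $\eta_x$ is at most $2^\lambda$.
If $x=(j(\kappa),\mu)$, then $x$ is extra, so $\mu\ge r^*(j(\kappa))=\kappa$.
In this case $\eta_x=\sup\{j(f)(\mu):f\in{}^\kappa\kappa\}$ exceeds $2^\kappa$ and has cofinality at most $2^\kappa$.

Working in $M$, consider the following set, where values and correctness refer to the generic filter for $j(\T)\res\alpha$:
\[
c_x=\bigcup\{\text{the value of }j(s)(x):s\in\T\text{ is }p^*_\alpha\text{-correct}\}.
\]
By Lemma \ref{lem:inv}, this definition is $p^*_\alpha$-invariant.
So there is an $\alpha$-term $q(x)$ of length $\eta_x$ whose value is $c_x$ if $c_x$ is Easton, and is empty otherwise.
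Let $q$ be empty at all other events.
Its support is covered by $2^\lambda$ Easton sets and lies at or above $j(\kappa)$. Hence $q\in\T'$.

Let $T^*$ be as in the statement. We prove by induction on the stage $\alpha$ of $x\in E$ that
\[
j(t)\text{ is correct at $x$ for }T^*,\text{ for every }t\in T.\tag{$*$}
\]
This is clear for $\alpha<j(\kappa)$, as $j(t)\res j(\kappa)=t\res\kappa\in T$.
Let $\alpha\ge j(\kappa)$.
Since $E$ is open, the induction hypothesis shows that $j(t)\res\alpha$ is $p^*_\alpha$-correct for every $t\in T$.

Let $s\in\T$ be $p^*_\alpha$-correct, and put $z=p^*_\alpha\res\lambda$.
Then $s$ is correct on some $O_r(z)$.
Choose $t\in T$ that forces this and whose terms are at least as long as those of $s$.
By elementarity and Claim \ref{cl:coh}, $j(t)$ forces that $j(s)$ is correct at $x$.
So under $T^*[j(t)]$, the value of $j(s)(x)$ is an initial segment of the value of $j(t)(x)$.
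But $j(t)\res\alpha$ is $p^*_\alpha$-correct, so these values are the same under $T^*$.
Since every $t\in T$ is itself $p^*_\alpha$-correct, we conclude that
\[
c_x=\bigcup_{t\in T}j(t)(x)^{T^*}.
\]
The terms $j(t)(x)$, $t\in T$, form a chain under end-extension, with lengths cofinal in $\eta_x$.
As $\eta_x$ is not inaccessible in $M$, the set $c_x$ is Easton there.
Thus $g_x\cap\eta_x=q(x)^{T^*}=c_x$, and $(*)$ follows.

Finally let $b\in T\cap\B_w$, and take $t\in T$ below $b$.
Then $j(b)\in T^*[j(t)]$.
By $(*)$, $j(t)$ is $j(w)$-correct, and so $j(b)\in T^*$.
This is the lifting criterion.
\end{claimproof}

In $V$, the poset $\T'$ has a dense subset closed under sequences of length $2^{2^\lambda}$.
So we can choose $q_\nu\le q$ in $V$ such that, for every $\B_w$-name $\dot h$ for a function from $I$ to $\lambda$, the set of $t\in\T$ for which $(t,q_\nu)$ decides $j(\dot h)(j''\lambda)$ is dense.
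For $h\in W^\lambda$ with name $\dot h$, let $v_\nu(h)$ be the value decided by such a $t\in T$. Thus
\[
v_\nu(h)=j^*(h)(j''\lambda)
\]
for every lift $j^*$ given by Claim \ref{cl:lift} with $q_\nu\in T'$.

\begin{Claim}\label{cl:val}
For each $\dot h$, the resulting $\T$-name for $v_\nu(h)$ is $w_\nu$-invariant.
\end{Claim}

\begin{claimproof}
Let $s\in\T$ be $w_\nu$-correct, and let $T'\ni q_\nu$ be generic over $V[T]$.
Since $j(w)\res\lambda=w_\nu$ and $s$ is empty at all later stages, $s$ is $j(w)$-correct for $T\times T'$.
So the $j(\B_w)$-name $j(\dot h)$ has the same value under $T\times T'$ and $T[s]\times T'$.
Both filters contain $q_\nu$.
\end{claimproof}

Now let $\nu$ vary. Put $\B=\B_{w\res\kappa}=\B_{p_\kappa}$, so that $W^\kappa=V[T\cap\B]$.

\begin{Claim}\label{cl:fusion}
Suppose that $\langle\dot y_\nu:\nu<\kappa\rangle\in V$ and each $\dot y_\nu$ is a $w_\nu$-invariant $\T$-name for an ordinal. Then the sequence of their values belongs to $W^\kappa$.
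\end{Claim}

\begin{claimproof}
Write $\T=\T_\kappa\times\mathbb Q\times\mathbb R$, where $\mathbb Q$ consists of the coordinates $(\kappa,\mu)$ and $\mathbb R$ of the later ones.
By Lemma \ref{lem:size}, there is $u\in T\cap\mathbb R$ such that, for every $\nu$, the conditions in $\T_\kappa\times\mathbb Q$ that decide $\dot y_\nu$ together with $u$ are dense.
Say that $t\in\mathbb Q$ \emph{settles} $\nu$ if $b\wedge t\wedge u$ decides $\dot y_\nu$ for all $b$ in some maximal antichain of $\B$.

We show that each $t\in\mathbb Q$ has an extension $t^*$ that settles $\nu$ and agrees with $t$ at $(\kappa,\mu)$ for all $\mu<\nu$.
Given a nonzero $b\in\B$, choose $p\le b$ in $\T_\kappa$ and $t'\le t$ such that $p\wedge t'\wedge u$ decides $\dot y_\nu$.
Let $b'\in\B$ be the meet of $b$ with the Boolean value of ``$p$ is $w\res\kappa$-correct''. Then $p\le b'$.
Since $w_\nu\res\kappa=w\res\kappa$, the invariance of $\dot y_\nu$ implies that $b'\wedge t'\wedge u$ decides $\dot y_\nu$ as well.

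So there are a maximal antichain $\{b_i:i<\delta\}\subseteq\B$ and conditions $t_i\le t$ such that each $b_i\wedge t_i\wedge u$ decides $\dot y_\nu$.
By the chain condition, $\delta<\kappa$. After padding, we may assume that the $t_i$ have the same lengths.
Put $t^*(\kappa,\mu)=t(\kappa,\mu)$ for $\mu<\nu$, and
\[
t^*(\kappa,\mu)(\xi)=\bigvee_{i<\delta}\bigl(b_i\wedge t_i(\kappa,\mu)(\xi)\bigr)\qquad\text{for }\mu\ge\nu .
\]
Then $t^*\in\mathbb Q$ extends $t$.
Suppose that a generic filter $H$ contains $b_i$, $t^*$ and $u$.
By (b), $t_i$ is $w_\nu$-correct for $H$.
So $\dot y_\nu$ has the same value under $H$ as under $H[t_i]$, which contains $b_i\wedge t_i\wedge u$.
Thus $t^*$ settles $\nu$.

Given $t\in\mathbb Q$, pad it so that $\lh(t(\kappa,\mu))>\mu$ for all $\mu$.
Then settle each $\nu<\kappa$ in turn, taking unions at limits and at the end.
The coordinate $(\kappa,\mu)$ changes only at steps $\nu\le\mu$, so all these unions are terms.
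Hence the conditions that settle every $\nu$ are dense, and $T$ contains one.
The values of all the $\dot y_\nu$ can then be read off from $T\cap\B$.
\end{claimproof}

\begin{Claim}
In $W^\kappa$ there is a $\kappa$-complete nonprincipal ultrafilter $U$ on $\kappa$.
\end{Claim}

\begin{claimproof}
Let $e:V\to N$ be the ultrapower by a normal measure on $\kappa$ of Mitchell order $0$.
Then $e(\T_\kappa)=\T_\kappa\times\T''$, where all stages of $\T''$ are above $\kappa$.
In $V$, the poset $\T''$ has a $\kappa^+$-closed dense subset, and by $\mathrm{GCH}$ only $\kappa^+$ of its dense sets lie in $N$.
So $V$ contains an $N$-generic filter $T''\subseteq\T''$, and $e$ lifts to
$e^*:V[T\res\kappa]\to N[T\res\kappa\times T'']$.

Let $U=\{Z\in\mathcal P(\kappa)\cap W^\kappa:\kappa\in e^*(Z)\}$.
A $w\res\kappa$-correct condition in $\T_\kappa$ is $e(w\res\kappa)$-correct for $T\res\kappa\times T''$.
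So for each $\B$-name $\dot Z$, the statement that $\kappa$ belongs to the value of $e(\dot Z)$ is $w\res\kappa$-invariant.
Hence $U\in W^\kappa$.
\end{claimproof}

By Claims \ref{cl:val} and \ref{cl:fusion},
\[
\langle v_\nu(h):\nu<\kappa\rangle\in W^\kappa\qquad\text{for every }h:I\to\lambda\text{ in }W^\lambda .
\]
For $A\subseteq I$ in $W^\lambda$, let $1_A$ be its characteristic function and put $Z_A=\{\nu:v_\nu(1_A)=1\}$.
Equivalently, $\nu\in Z_A$ iff $j_\nu''\lambda\in j_\nu^*(A)$. Define
\[
\cU=\{A\in\mathcal P(I)\cap W^\lambda:Z_A\in U\}.
\]
The map $A\mapsto Z_A$ is a Boolean homomorphism, so $\cU$ is an ultrafilter, and it is clearly fine.
If $h:I\to\delta$ is in $W^\lambda$ and $\delta<\kappa$, then $v_\nu(h)<\delta$ is constant on a set in $U$.
So $h$ is constant on a set in $\cU$.

Moreover $\cU\in W^\lambda$.
To see this, fix a $\B_w$-name for $A$, and let $s$ be $w$-correct.
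Replacing $T$ by $T[s]$ does not change $T\cap\B$, and hence does not change $U$.
By (a) and Claim \ref{cl:val}, it changes $Z_A$ only on a bounded subset of $\kappa$.
So the statement $Z_A\in U$ is $w$-invariant, as required.

By Lemma \ref{lem:W}(1), all functions from $I$ to the ordinals in $W$ lie in $W^\lambda$.
Thus $\cU$ is a $\kappa$-complete fine ultrafilter in $W$.
Let $k:W\to N$ be its ultrapower embedding, and let $S=[\mathrm{id}]_{\cU}$.
Then $k''\lambda\subseteq S$ and $\ot(S)<k(\kappa)$, so $k$ has critical point $\kappa$ and $k(\kappa)>\lambda$.

\begin{Claim}
For every $\delta\le\lambda$ in $C$, we have $t_k(\delta)=\delta\in (C^{(n)})^N$.
\end{Claim}

\begin{claimproof}
Since $C^W=C$, the set $k(C\cap\kappa)$ equals $(C^{(n)})^N\cap k(\kappa)$. It is closed in $k(\kappa)$.
This settles the case $\delta\le\kappa$. Let $\delta>\kappa$.

Fix $\eta<\delta$. An element of $S\cap k(\eta)$ is represented by some $h:I\to\eta$ with $h(\sigma)\in\sigma$ for $\cU$-almost all $\sigma$.
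For $U$-almost all $\nu$ we then have $v_\nu(h)=j_\nu(\xi_\nu)$ for some $\xi_\nu<\eta$.
The sequence of the $\xi_\nu$ lies in $W^\kappa$, and it determines $[h]_{\cU}$.
So in $W$,
\[
|S\cap k(\eta)|\le|\eta|^\kappa<\delta .
\]
Therefore the set $S\cap\sup k''\delta$, which belongs to $N$ and includes $k''\delta$, has order type exactly $\delta$.
No smaller cover exists, since $\delta$ is a cardinal of $W$. Thus $t_k(\delta)=\delta$.

Suppose that $\delta$ has cofinality $\omega$. Then $\sup k''\delta=k(\delta)$, so $\delta=\ot(S\cap k(\delta))$.
Let $A=\{\sigma\in I:\ot(\sigma\cap\delta)\in C\}$.
As $\delta\in j_\nu(C\cap\kappa)$ for every $\nu$, we have $Z_A=\kappa$.
Hence $A\in\cU$, and $\delta\in k(C\cap\kappa)$.
Every other $\delta\in C\cap(\kappa,\lambda]$ is a limit of points of $C$ of cofinality $\omega$, so it belongs to $k(C\cap\kappa)$ by closure.
\end{claimproof}

Since $\lambda$ can be arbitrarily large and $C^W=C$, the cardinal $\kappa$ is tightly $C^{(n)}$-compact in $W$.
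\end{proof}

For $n=2$, Zhang \cite{Zha} also showed that a tightly $C^{(n)}$-compact cardinal can have Mitchell order $1$. The same holds at every level.

\begin{Theorem}
In the model $W$ above, $\kappa$ has Mitchell order $1$, and there is no $C^{(n-1)}$-extendible cardinal.
In particular, $\mathsf{UA}$ cannot be omitted from Theorem \ref{thm:UA} for any $n$.
\end{Theorem}

\begin{proof}
The set $C\cap\kappa$ is a club that contains no measurable cardinal of $W$. So no normal measure on $\kappa$ concentrates on measurable cardinals.
A $C^{(n-1)}$-extendible cardinal is measurable and $\Sigma_{n+1}$-correct.
It would have to be $\kappa$, but $\kappa$ is not $\Sigma_{n+1}$-correct.
\end{proof}

\section{Can the hypothesis be weakened?}

Magidor needed only a strongly compact cardinal to make the least measurable cardinal strongly compact.
Our master conditions depend on supercompactness embeddings, so the proof does not start from tight compactness alone.
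Under $\mathsf{UA}$ this makes no difference: by Theorem \ref{thm:UA}, a tightly $C^{(n)}$-compact cardinal exists iff a $C^{(n-1)}$-extendible cardinal exists.
We have not determined the exact consistency strength without that assumption.

\begin{Question}
Does the consistency of a tightly $C^{(n)}$-compact cardinal imply the consistency of one that is the least $\Sigma_n$-correct measurable cardinal?
\end{Question}

\end{document}
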